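\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\LL}{\widetilde L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{Osc}

\begin{document}

\title[Unit currents and 1-forms on the gasket]{Unit currents, line integrals and potentials of 1-forms on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
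We give a short proof of the results of Cipriani, Guido, Isola and Sauvageot on differential 1-forms on the Sierpinski gasket. The line integrals of a smooth form depend only on its class in the Hilbert module of the standard Dirichlet form, and one has: i) a Hodge decomposition; ii) the de Rham theorems on periods; iii) potentials on an abelian pro-covering, together with de Rham duality. The proof replaces each edge by the unit electric current through its cell. A single Cauchy--Schwarz estimate then compares Riemann sums with scalar products, and no primitive has to be constructed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Purpose of the work}
Let $\ce$ be the standard Dirichlet form on the Sierpinski gasket $K$, and let $\cf$ be its domain. A 1-form $\w=\sum_i f_i\,dg_i$, with $f_i,g_i\in\cf$, can be measured in two ways. It has an energy $Q[\w]$, which leads to the Hilbert module $\ch$ of Cipriani and Sauvageot \cite{CS}. It also has an integral along each edge of $K$, defined as a limit of dyadic Riemann sums. The theory of Cipriani, Guido, Isola and Sauvageot \cite{CGIS} rests on the equivalence
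\begin{equation}\label{eq:main}
Q[\w]=0\quad\Longleftrightarrow\quad \int_e\w=0\ \text{ for every edge } e .
\end{equation}
The hard implication is from left to right, because integration along an edge is unbounded with respect to $Q$. The purpose of this note is to prove \eqref{eq:main}, and the Hodge--de Rham theory that comes with it, by a direct argument.

The proof in \cite{CGIS} starts from the periods of $\w$. It bounds the inverse of an infinite triangular matrix by counting paths in a graph, and sums a series of harmonic forms with the same periods in an auxiliary completion. It then builds a primitive of the remainder on the vertices, and proves its uniform continuity by a chaining argument. Only at that point can the decomposition be read in $\ch$.

The Hilbert space side of the subject is well understood. Ionescu, Rogers and Teplyaev \cite{IRT} decomposed $\ch$ cell by cell and obtained a Hodge theorem on finitely ramified fractals; see Hinz and Teplyaev \cite{HT} for more general one-dimensional spaces. Aaron, Conn, Strichartz and Yu \cite{ACSY} studied forms on the gasket as limits of forms on graphs. Closest to our approach are Hyde, Kelleher, Moeller, Rogers and Seda \cite[Section 2]{HKMRS}. They compute the projection of $\ch$ onto piecewise harmonic forms by scalar products with vectors which are, up to normalization, the currents $j_e$ used below. These are the unit current flows of electrical network theory \cite{DS}. What we add is the comparison of those scalar products with the Riemann sums of \cite{CGIS}. To our knowledge it has not been made before, and it removes all the steps listed above.

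\subsection{Main results}
To an edge $e$ of level $n$ we attach a form $j_e\in\ch$, carried by the cell of $e$, such that $\la dg,j_e\ra=g(e_+)-g(e_-)$. Let $J_n(\g)$ be the sum of the $j_e$ along a path $\g$. Freezing $f$ on each cell, we find that the $n$-th Riemann sum of $f\,dg$ along $\g$ differs from $\la f\,dg,J_n(\g)\ra$ by $O((3/5)^n)$. Hence
\[
\int_\g\w=\lim_n\,\la\w,J_n(\g)\ra ,
\]
and the right-hand side depends only on the class of $\w$ in $\ch$. The currents around the lacunas are multiples of the basic harmonic forms $dz_\s$, and the same estimate gives the decay of the coefficients in the Hodge decomposition $\w=dU+\sum_\s k_\s dz_\s$. The coefficients are recovered from the periods by a Neumann series of ratio $1/2$.

In this way Section \ref{sec:forms} proves the Hodge decomposition (Theorem \ref{thm:hodge}), the first and second de Rham theorems (Theorem \ref{thm:derham}), and the existence of the integral together with \eqref{eq:main} (Theorem \ref{thm:main}). In the numbering of the arXiv version of \cite{CGIS}, these cover Theorems 2.5$(i)$, 2.24, 2.27, 2.31 and Proposition 2.23.

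Section \ref{sec:pot} proves the two remaining theorems of \cite{CGIS}, numbered 3.9 and 3.15 there. They concern potentials and de Rham duality, first for locally exact forms (Theorem \ref{thm:dual}) and then for a Banach space containing all smooth forms (Theorem \ref{thm:pot}). We write the pro-covering in angular coordinates, so the theory of uniform covers \cite{BP} is not needed. The comparison of topologies that makes the potentials continuous is proved in the Appendix, again with the currents $j_e$.

No result of \cite{CGIS} is assumed. Apart from elementary topology and functional analysis, we use only the standard facts recalled in Section \ref{sec:prelim}.

\section{Forms and their line integrals}\label{sec:forms}

\subsection{Preliminary notions}\label{sec:prelim}
Functions are real valued; the complex case follows by linearity. We set $r=3/5$.

Let $p_0,p_1,p_2$ be the vertices of an equilateral triangle $T$, let $w_i(y)=(y+p_i)/2$, and let $K=\bigcup_i w_i(K)$ be the gasket. We denote by $\Sigma$ the set of finite words in $\{0,1,2\}$, and write $\tau\le\s$ if $\tau$ is a prefix of $\s$. For a word $\s$ of length $|\s|=n$, put $w_\s=w_{\s_1}\circ\dots\circ w_{\s_n}$. The \emph{cell} $C_\s=w_\s(K)$ has \emph{level} $n$, and its corners and sides are those of $w_\s(T)$. Two cells of level $n$ meet at most in a corner, and no point belongs to three of them.

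The sides of the cells of level $n$ form the set $E_n$ of \emph{edges} of level $n$. Each belongs to just one such cell. For an oriented edge $e$, going from $e_-$ to $e_+$, we put $df(e)=f(e_+)-f(e_-)$. The \emph{lacuna} $\ell_\s$ is the boundary of the middle triangle of $w_\s(T)$, run clockwise. It consists of one side of each of the three cells $C_{\s i}$.

The energy of $f\in C(K)$ is the increasing limit
\[
\ce[f]=\lim_n r^{-n}\sum_{e\in E_n}df(e)^2 ,
\]
and $\cf=\{f:\ce[f]<\infty\}$. Put $\ce_\s[f]=r^{-|\s|}\ce[f\circ w_\s]$, so that $\ce[f]=\sum_{|\s|=n}\ce_\s[f]$ for every $n$. We use the following facts; see \cite{Ki,St} and, for the last one, also \cite[Section 2]{IRT}.

\begin{itemize}
\item[(F1)] $\cf$ is a dense subalgebra of $C(K)$, and $\cf$ modulo constants is a Hilbert space for $\ce$. There is a constant $c_0$ such that $\osc_{C_\s}(f)^2\le c_0\,r^{|\s|}\ce_\s[f]$ for all $\s$ and $f$.
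\item[(F2)] A finite energy function $h$ on $C_\s$ is \emph{harmonic} if $\ce_\s(h,u)=0$ whenever $u\in\cf$ vanishes at the corners. Any three corner values have a unique harmonic extension. It obeys the maximum principle, and
\[
\ce_\s(h,u)=r^{-|\s|}\sum_{e\text{ side of }C_\s}dh(e)\,du(e),\qquad u\in\cf .
\]
If the corner values are $a,b,c$, its value at the midpoint between the first two corners is $(2a+2b+c)/5$.
\item[(F3)] The energy measures $\mu(f,g)$, $f,g\in\cf$, have no atoms, and $\mu(f,g)(C_\s)=\ce_\s(f,g)$.
\end{itemize}
By harmonic extension to the other cells, any finite energy function on a cell is the restriction of an element of $\cf$.

The space $\Omega^1(\cf)\subset\cf\otimes\cf$ of \emph{universal 1-forms} is spanned by the tensors $f\,dg=fg\otimes1-f\otimes g$. It carries the positive semidefinite form
\[
Q(f\,dg,h\,dk)=\int_K fh\,d\mu(g,k).
\]
The quotient $\Omega^1(K)=\Omega^1(\cf)/\{Q=0\}$ is the space of \emph{smooth forms}, and its completion is the Hilbert space $(\ch,\la\cdot,\cdot\ra)$. Since $\cf$ is dense in $L^2(\mu(g,g))$, the element $f\,dg\in\ch$ makes sense for every bounded Borel function $f$, with the same formula for scalar products. In particular we may set $d_\s u=1_{C_\s}du$. By (F3),
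\[
d_\s u=\sum_i d_{\s i}u,\qquad \la d_\s u,d_\tau v\ra=\delta_{\s\tau}\,\ce_\s(u,v)\quad\text{if }|\s|=|\tau| .
\]

A path $\g$ is \emph{elementary} if it is a finite concatenation of oriented edges. For large $n$ it splits into a list $E_n(\g)$ of oriented edges of level $n$. The \emph{Riemann sums} of $\w\in\Omega^1(\cf)$ along $\g$ are
\[
I_n(\g)(\w)=\sum_{e\in E_n(\g)}\w(e),\qquad\text{where }(f\,dg)(e)=f(e_+)\,dg(e).
\]
The line integral of \cite{CGIS} is their limit.

\subsection{Locally exact forms and unit currents}

\begin{dfn}
An \emph{$n$-exact form} is a family $(u_\s)_{|\s|=n}$ of local potentials $u_\s\in C(C_\s)$, each given up to an additive constant. By restriction it is also $(n+1)$-exact. A form is \emph{locally exact} if it is $n$-exact for some $n$, and \emph{exact} if it is $0$-exact.
\end{dfn}

Where two cells meet, their potentials can be matched by adding a constant. So a locally exact form $\w$ has a continuous potential near every point; conversely, potentials on an open cover, with locally constant differences, restrict to all small cells. The integral $\int_\g\w$ along any continuous path is defined by adding up increments of local potentials. The numbers $\int_{\ell_\s}\w$ are the \emph{periods} of $\w$. For an $n$-exact form they vanish when $|\s|\ge n$.

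If the $u_\s$ have finite energy, we identify the form with $\sum_{|\s|=n} d_\s u_\s\in\ch$. Nothing is lost, since $d_\s u=0$ only if $u$ is constant on $C_\s$. We denote by $X_n$ the space of these forms,\footnote{They are smooth. For large $m$, the cells of level $m$ touching $C_\s$ from outside are pairwise disjoint. Take $v\in\cf$ equal to $u$ on $C_\s$ and constant on each of them, and $\chi\in\cf$ equal to $1$ on $C_\s$ and supported in $C_\s$ and these cells. Then $d_\s u=\chi\,dv$.} so that $d\cf=X_0\subset X_1\subset\cdots$.

The next two lemmas contain elementary observations also found in \cite[Sections 2.3 and 2.4]{CGIS}.

\begin{lem}\label{lem:glue}
An $(n+1)$-exact form whose periods vanish for $|\s|=n$ is $n$-exact. Hence a locally exact form with zero periods is exact.
\end{lem}
\begin{proof}
The three subcells of $C_\s$ meet in pairs at the vertices of $\ell_\s$. Match the potentials at two of these vertices. The jump at the third is, up to sign, the period around $\ell_\s$.
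\end{proof}

\begin{dfn}
Let $e$ be an oriented side of $C_\s$, $|\s|=n$. Let $h_e$ be the harmonic function on $C_\s$ with values $r^n/3$ at $e_+$, $-r^n/3$ at $e_-$, and $0$ at the third corner. The \emph{unit current} along $e$ is $j_e=d_\s h_e$. For an elementary path $\g$ and large $n$ we put $J_n(\g)=\sum_{e\in E_n(\g)}j_e\in X_n$.
\end{dfn}

By (F2), $\ce_\s(h_e,u)=\frac23du(e)+\frac13du(e)=du(e)$, the second term coming from the other two sides together. Therefore
\begin{equation}\label{eq:riesz}
\|j_e\|^2=\tfrac23r^n,\qquad \la\w,j_e\ra=\int_e\w,\qquad\la\w,J_n(\g)\ra=\int_\g\w\qquad(\w\in X_n).
\end{equation}
For $|\s|=n$, the current $J_\s=J_{n+1}(\ell_\s)$ around the lacuna is a sum of three orthogonal terms, so $\|J_\s\|^2=2r^{n+1}$. We define
\[
dz_\s=\frac{J_\s}{\|J_\s\|^2},\qquad\text{so that}\quad\|dz_\s\|^2=\tfrac56\,r^{-|\s|}.
\]
By \eqref{eq:riesz} and the Cauchy--Schwarz inequality, $dz_\s$ has the least norm among the elements of $X_{n+1}$ with period $1$ around $\ell_\s$. It is thus the form denoted by $dz_\s$ in \cite{CGIS}.

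\begin{lem}\label{lem:dz}
$(i)$ One has $|\int_e dz_\s|\le1/3$ for every edge $e$ and every word $\s$.

\noindent$(ii)$ Let $B_{\s\tau}=\int_{\ell_\tau}dz_\s$. Then $B_{\s\s}=1$, $|B_{\s\tau}|\le1/3$ if $\tau<\s$, and $B_{\s\tau}=0$ otherwise.
\end{lem}
\begin{proof}
$(i)$ Let $|\s|=n$. The form $dz_\s$ vanishes outside $C_\s$. On each $C_{\s i}$ it has a harmonic potential, with values $0$ at the corner shared with $C_\s$ and $\pm1/6$ at the other two. So on every cell of level $>n$ it has a potential of oscillation at most $1/3$, which settles the edges of level $>n$. Along a side of $C_\s$ the integral is $\pm(1/6+1/6)$. Finally, an edge of level $\le n$ consists of collinear edges of level $n$, at most one of which is a side of $C_\s$.

$(ii)$ If $\tau<\s$, only one side of $\ell_\tau$ lies in the subcell $C_{\tau i}$ containing $C_\s$, and $(i)$ applies. If $\tau$ is not a prefix of $\s$, then $dz_\s$ has a potential on $C_\tau$.
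\end{proof}

\subsection{Hodge and de Rham theorems}
We call a form in $\ch$ \emph{harmonic} if it is orthogonal to $d\cf$. The following argument is essentially that of \cite{IRT}.

\begin{thm}[Hodge decomposition]\label{thm:hodge}
The space $d\cf$ is closed in $\ch$, and the $dz_\s$ are an orthogonal basis of the harmonic forms. Thus every $\w\in\ch$ has a unique orthogonal decomposition
\begin{equation}\label{eq:hodge}
\w=dU+\sum_\s k_\s\,dz_\s,\qquad U\in\cf/\br,\quad k_\s=\la\w,J_\s\ra .
\end{equation}
Moreover, $X_n=d\cf\oplus\operatorname{span}\{dz_\s:|\s|<n\}$.
\end{thm}
\begin{proof}
The $J_\s$ with $|\s|=n$ belong to $X_{n+1}$, and are pairwise orthogonal because they are carried by different cells. By \eqref{eq:riesz} and Lemma \ref{lem:glue}, their orthogonal complement in $X_{n+1}$ is $X_n$. Induction gives the last statement, with all summands orthogonal. The union of the $X_n$ is dense in $\ch$: choosing points $y_\s\in C_\s$, we have
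\[
\Big\|f\,dg-\sum_{|\s|=n}f(y_\s)\,d_\s g\Big\|^2\le\max_{|\s|=n}\osc_{C_\s}(f)^2\,\ce[g]\longrightarrow0 .
\]
Finally, $d\cf$ is closed by (F1).
\end{proof}

\begin{rem}
Since locally exact forms are dense in $\ch$, a closable exterior differential which annihilates them is zero. All forms are therefore regarded as closed, and this is why no closedness condition appears in the definition of harmonic forms.
\end{rem}

Following \cite{CGIS}, we consider the Banach spaces $\ell_N$ and $\ell_{N'}$ of sequences indexed by $\Sigma$, with norms
\[
N(k)=\sup_{n\ge0} r^{-n}\sum_{|\s|=n}|k_\s|,\qquad N'(a)=\sum_{n\ge0} r^n\max_{|\s|=n}|a_\s| .
\]
Finitely supported sequences are dense in $\ell_{N'}$, and $\ell_N$ is the dual of $\ell_{N'}$ for the pairing $\sum_\s k_\s a_\s$.

\begin{dfn}
$\ch_N$ is the space of the forms \eqref{eq:hodge} with $\|\w\|_N=\ce[U]^{1/2}+N(k)<\infty$. The \emph{effective length} of a continuous path $\g$ is $\lambda(\g)=N'\big((\int_\g dz_\s)_\s\big)$. For $\w\in\ch_N$ and $\lambda(\g)<\infty$ we set
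\begin{equation}\label{eq:int}
\int_\g\w=U(\g(1))-U(\g(0))+\sum_\s k_\s\int_\g dz_\s .
\end{equation}
\end{dfn}

The series converges absolutely, with sum at most $N(k)\lambda(\g)$ in modulus. By (F1), $\int_\g$ is then a continuous functional on $\ch_N$. On each $X_n$ it agrees, by linearity, with the integral defined earlier. Elementary paths have finite effective length, by Lemma \ref{lem:dz}$(i)$. Every $k\in\ell_N$ occurs in \eqref{eq:hodge}, because $\sum_\s k_\s^2\|dz_\s\|^2\le N(k)^2\sum_nr^n$. So $\w\mapsto k$ identifies $\ch_N/d\cf$ isometrically with $\ell_N$.

The matrix $B$ is lower unitriangular with finite rows. It therefore acts bijectively on $\br^\Sigma$, and its inverse $A$ is a matrix of the same kind.

\begin{lem}\label{lem:neumann}
On $\ell_{N'}$ one has $\|1-B\|\le1/2$. Hence $B$ is an automorphism of $\ell_{N'}$, and its transpose $B^*$ is an automorphism of $\ell_N$.
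\end{lem}
\begin{proof}
A word has at most one prefix of each length. So, by Lemma \ref{lem:dz}$(ii)$,
\[
N'(a-Ba)\le\frac13\sum_n r^n\sum_{m<n}\max_{|\tau|=m}|a_\tau|=\frac13\cdot\frac r{1-r}\,N'(a)=\frac12N'(a).\qedhere
\]
\end{proof}

\begin{thm}[de Rham theorems]\label{thm:derham}
The periods $c_\s=\int_{\ell_\s}\w$ of a form $\w\in\ch_N$ belong to $\ell_N$, and determine its harmonic part through
\[
k_\tau=\sum_{\s\ge\tau}A_{\s\tau}c_\s .
\]
Every $c\in\ell_N$ is the sequence of periods of exactly one harmonic form in $\ch_N$. A form in $\ch_N$ with zero periods is exact.
\end{thm}
\begin{proof}
By \eqref{eq:int}, $c=B^*k$. Now apply Lemma \ref{lem:neumann}.
\end{proof}

\subsection{Integrating smooth forms}
It remains to show that smooth forms belong to $\ch_N$, and that \eqref{eq:int} is the limit of their Riemann sums. Both facts come from the following estimate.

\begin{lem}\label{lem:freeze}
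Let $|\s|=n$ and $y\in C_\s$. Let $\xi$ be either $J_\s$, or $j_e$ for a side $e$ of $C_\s$. Then, for $f,g\in\cf$,
\[
\big|\la f\,dg,\xi\ra-f(y)\la dg,\xi\ra\big|\le r^n\,b_\s,\qquad\text{where } b_\s=\big(2c_0\,\ce_\s[f]\,\ce_\s[g]\big)^{1/2}.
\]
\end{lem}
\begin{proof}
Since $\xi$ is carried by $C_\s$, the left-hand side equals $|\la1_{C_\s}(f-f(y))\,dg,\xi\ra|$. This is at most $\osc_{C_\s}(f)\,\ce_\s[g]^{1/2}\|\xi\|$. Use (F1) and $\|\xi\|^2\le2r^n$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\w\in\Omega^1(\cf)$, and denote its class in $\ch$ by the same letter. Then
\begin{itemize}
\item[$(i)$] $\w\in\ch_N$;
\item[$(ii)$] along every elementary path $\g$ the Riemann sums converge, and
\[
\lim_nI_n(\g)(\w)=\lim_n\,\la\w,J_n(\g)\ra=\int_\g\w ,
\]
where the last term is given by \eqref{eq:int};
\item[$(iii)$] $Q[\w]=0$ if and only if $\lim_nI_n(e)(\w)=0$ for every edge $e$.
\end{itemize}
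\end{thm}
\begin{proof}
In $(i)$ and $(ii)$ we may assume that $\w=f\,dg$ and that $\g$ is a single oriented edge. By the Cauchy--Schwarz inequality, $\sum_{|\s|=n}b_\s\le b_\emptyset$ for all $n$.

$(i)$ Take $\xi=J_\s$ in Lemma \ref{lem:freeze}. Since $\la dg,J_\s\ra=0$, we get $|k_\s|\le r^{|\s|}b_\s$. Hence $N(k)\le b_\emptyset$.

$(ii)$ Take $\xi=j_e$ and $y=e_+$, so that $f(y)\la dg,\xi\ra=\w(e)$. The edges in $E_n(\g)$ are sides of distinct cells, hence
\[
\big|\la\w,J_n(\g)\ra-I_n(\g)(\w)\big|\le r^nb_\emptyset .
\]
Now $J_n(\g)\in X_n$ is orthogonal to the $dz_\s$ with $|\s|\ge n$, while the other terms of \eqref{eq:hodge} lie in $X_n$. So \eqref{eq:riesz} gives
\[
\la\w,J_n(\g)\ra=U(\g(1))-U(\g(0))+\sum_{|\s|<n}k_\s\int_\g dz_\s ,
\]
which tends to \eqref{eq:int} by $(i)$.

$(iii)$ If $Q[\w]=0$, the limits vanish by $(ii)$. Conversely, if they vanish then so do all the periods, and $\w=dU$ in $\ch$ by Theorem \ref{thm:derham}. Then $dU(e)=0$ for every edge $e$, so $Q[\w]=\ce[U]=0$.
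\end{proof}

Thus $\Omega^1(K)$ is also the quotient of $\Omega^1(\cf)$ by the forms whose edge integrals are all zero. Theorems \ref{thm:hodge} and \ref{thm:derham} apply to every smooth form, with the periods computed by Riemann sums.

\section{Potentials and duality}\label{sec:pot}

\subsection{The abelian pro-covering in coordinates}
Let $T_n=\bigcup_{|\s|=n}w_\s(T)$. This is the triangle $T$ with the holes bounded by the $\ell_\s$, $|\s|<n$, removed, and these lacunas are a basis of $H_1(T_n,\bz)$. Hence the first \v Cech homology groups of $K$ are
\[
\Gamma=\check H_1(K,\bz)=\varprojlim H_1(T_n,\bz)=\bz^\Sigma,\qquad \check H_1(K,\br)=\varprojlim H_1(T_n,\br)=\br^\Sigma ,
\]
with the product topology. The space $\LL$ of \cite{CGIS} is the projective limit of the maximal abelian coverings of the $T_n$, restricted to $K$.

Let $a_\s$ be the centre of the hole bounded by $\ell_\s$, and put $\theta_\s(y)=-\frac1{2\pi}\arg(y-a_\s)\in\br/\bz$. The real branches of $\theta_\s$ define a locally exact form $d\theta_\s$ on $K$, with $\int_{\ell_\tau}d\theta_\s=\delta_{\s\tau}$. The map $(\theta_\s)_{|\s|<n}$ from $T_n$ to a torus is an isomorphism on $H_1$. So the maximal abelian covering of $T_n$ is the pull-back of the universal covering of that torus. Passing to the limit,
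\[
\LL=\big\{(y,t)\in K\times\br^\Sigma:\ t_\s\equiv\theta_\s(y)\bmod1\text{ for all }\s\big\},
\]
and $\Gamma$ acts by translating $t$.

The projection $p:\LL\to K$ is open, since a basic open set constrains only finitely many $t_\s$. Its fibres are the $\Gamma$-orbits. Paths lift uniquely from any initial point, one coordinate at a time, and $t_\s$ increases by $\int_\g d\theta_\s$ along a lift of $\g$. In particular, the lift of a loop $\g$ goes from $x$ to $gx$, where $g=(\int_\g d\theta_\s)_\s\in\Gamma$ is the \emph{class} of $\g$.

The first assertion below is a special case of a theorem of Eda and Kawamura \cite{EK}.

\begin{lem}\label{lem:loops}
Every $g\in\Gamma$ is the class of a loop. Consequently $\LL$ is path connected.
\end{lem}
\begin{proof}
Take a path $\eta$ onto the Peano continuum $K$, and distinct times $s_\s$ with $\eta(s_\s)\in\ell_\s$. Insert at each $s_\s$ a pause of duration $4^{-|\s|}$, and close the path by returning along $\eta$. This loop has class $0$. Now replace the pauses, one after another, by $g_\s$ turns around $\ell_\s$. The resulting loops converge uniformly, since $\operatorname{diam}\ell_\s\to0$. Winding numbers pass to uniform limits, so the limit has class $g$. The second assertion follows by lifting, as $K$ is path connected.
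\end{proof}

\subsection{Potentials of locally exact forms}

\begin{dfn}
Let a topological group $G$ act on a space. A continuous function $\Phi$ on that space is \emph{$G$-affine} if $\Phi(gx)=\Phi(x)+\varphi(g)$ for some continuous homomorphism $\varphi:G\to\br$. A function $\Phi$ on $\LL$ is a \emph{potential} of a locally exact form $\w$ if $\int_\g\w=\Phi(\tilde\g(1))-\Phi(\tilde\g(0))$ for all paths $\g$ and all their lifts $\tilde\g$. We denote by $H^1_{dR}(K,\br)$ the space of locally exact forms modulo exact ones.
\end{dfn}

\begin{thm}[de Rham duality]\label{thm:dual}
$(i)$ Taking potentials is a bijection from locally exact forms onto $\Gamma$-affine functions on $\LL$ modulo constants. A form $\w$ has local potentials of finite energy if and only if its potential $\Phi$ has finite energy
\[
\lim_nr^{-n}\sum_{e\in E_n}|\Phi(\tilde e_+)-\Phi(\tilde e_-)|^2 ,
\]
where $\tilde e$ is any lift of $e$. In that case the limit is $\|\w\|^2$.

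\noindent$(ii)$ Every class in $H^1_{dR}(K,\br)$ contains exactly one finite linear combination of the $dz_\s$. In particular it has a smooth harmonic representative.

\noindent$(iii)$ Integration along loops extends to a nondegenerate pairing of $\check H_1(K,\br)$ with $H^1_{dR}(K,\br)$. The first space is the algebraic dual of the second, and the second is the continuous dual of the first.\footnote{In \cite{CGIS} the group $\check H_1(K,\br)$ is also written $\Gamma\otimes_\bz\br$. The algebraic tensor product is a dense subspace of $\br^\Sigma$, and so has the same continuous dual.}
\end{thm}
\begin{proof}
$(i)$ A locally exact form $\w$ has only finitely many nonzero periods $c_\s$. By Lemma \ref{lem:glue}, $\w=du+\sum_\s c_\s\,d\theta_\s$ with $u\in C(K)$. Hence
\begin{equation}\label{eq:affine}
\Phi=u\circ p+\sum_\s c_\s t_\s
\end{equation}
is a potential of $\w$. It is $\Gamma$-affine, with $\varphi(g)=\sum_\s c_\s g_\s$. It is unique up to a constant by Lemma \ref{lem:loops}, and it determines $\w$.

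Conversely, let $\Phi$ be $\Gamma$-affine. For large $n$, continuity forces $\varphi$ to map the subgroup $\{g:g_\s=0\text{ for }|\s|<n\}$ into $(-1,1)$, hence to $0$. So $\varphi(g)=\sum_{|\s|<n}c_\s g_\s$ for some numbers $c_\s$. The function $\Phi-\sum_{|\s|<n} c_\s t_\s$ is continuous and $\Gamma$-invariant, so it descends to some $u\in C(K)$, and $\Phi$ has the form \eqref{eq:affine}.

If $\w$ has local potentials $(u_\s)_{|\s|=m}$, the limit in the statement equals $\sum_{|\s|=m}\ce_\s[u_\s]$. This proves the claim about energy.

$(ii)$ The periods identify $H^1_{dR}(K,\br)$ with the space of finitely supported sequences $c$. The periods of $\sum_{|\s|<n}k_\s dz_\s$ are obtained from $k$ by a finite unitriangular matrix, which is invertible.

$(iii)$ By \eqref{eq:affine}, the integral of $\w$ along a loop of class $g$ is $\sum_\s c_\s g_\s$. This is the standard duality between finitely supported sequences and $\br^\Sigma$.
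\end{proof}

\subsection{Potentials of smooth forms}
Let $z_\s$ be a potential of $dz_\s$ on $\LL$. By \eqref{eq:affine}, $z_\s(gx)-z_\s(x)=(Bg)_\s$. As in \cite{CGIS}, put
\[
d_N(x,x')=N'\big((z_\s(x')-z_\s(x))_\s\big)\in[0,\infty],\qquad \Gamma_N=\{g\in\Gamma:N'(Bg)<\infty\}.
\]
By Proposition \ref{prop:top}, $d_N$ is a metric, possibly infinite, whose topology is finer than that of $\LL$. It is $\Gamma$-invariant, and $\lambda(\g)=d_N(\tilde\g(0),\tilde\g(1))$. The classes of points at finite mutual distance are called \emph{$d_N$-components}, and carry the topology of $d_N$. The group $\Gamma_N$, normed by $N'(Bg)=d_N(x,gx)$, is the stabilizer of each of them. Lemma \ref{lem:neumann} shows that $\Gamma_N=\bz^\Sigma\cap\ell_{N'}$.

The next lemma uses the paths of \cite[Lemma 3.13]{CGIS}.

\begin{lem}
Each $d_N$-component projects onto $K$.
\end{lem}
\begin{proof}
It is enough to join $p_0$ to any $y\in K$ by a path of finite effective length. Write $\{y\}=\bigcap_mC_{i_1\dots i_m}$, and put $y_{-1}=p_0$, $y_m=w_{i_1\dots i_m}(p_{i_{m+1}})$. The points $y_{m-1}$ and $y_m$ are corners of $C_{i_1\dots i_m}$, so they coincide or are joined by a side of that cell. These sides form a path $\g$ from $p_0$ to $y$. After at most $n+1$ edges, $\g$ stays in one cell of level $n+1$. By Lemma \ref{lem:dz} and its proof, $|\int_\g dz_\s|\le(n+2)/3$ for $|\s|=n$. Hence $\lambda(\g)<\infty$.
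\end{proof}

Linearly independent integer sequences remain independent over $\br$. So $g\otimes s\mapsto sBg$ embeds $\Gamma_N\otimes_\bz\br$ in $\ell_{N'}$, and we give it the induced norm.

\begin{thm}\label{thm:pot}
Let $\w\in\ch_N$, for instance a smooth form, and let $\LL_0$ be a $d_N$-component.
\begin{itemize}
\item[$(i)$] There is a $\Gamma_N$-affine function $\Phi$ on $\LL_0$ such that $\int_\g\w=\Phi(\tilde\g(1))-\Phi(\tilde\g(0))$ for every path $\g$ of finite effective length and every lift $\tilde\g$ starting in $\LL_0$.
\item[$(ii)$] Integration along loops gives a nondegenerate pairing of $\Gamma_N$ with $\ch_N/d\cf$. It identifies $\ch_N/d\cf$ isometrically with the Banach dual of $\Gamma_N\otimes_\bz\br$.
\end{itemize}
\end{thm}
\begin{proof}
$(i)$ Fix $x_0\in\LL_0$ and, with the notation of \eqref{eq:hodge}, set
\[
\Phi(x)=U(p(x))+\sum_\s k_\s\big(z_\s(x)-z_\s(x_0)\big).
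\]
The series converges absolutely and is $N(k)$-Lipschitz for $d_N$. The first term is continuous on $\LL$, hence $d_N$-continuous. For $g\in\Gamma_N$ we have $\Phi(gx)-\Phi(x)=\sum_\s k_\s(Bg)_\s$, which is a continuous homomorphism of $g$. The formula for the integral is \eqref{eq:int}.

$(ii)$ Each $g\in\Gamma_N$ is the class of a loop $\g$, by Lemma \ref{lem:loops}. For any such loop, $\lambda(\g)=N'(Bg)$ and $\int_\g\w=\sum_\s k_\s(Bg)_\s$. So the pairing is the restriction of the duality between $\ell_{N'}$ and $\ell_N\cong\ch_N/d\cf$. The image of $\Gamma_N\otimes_\bz\br$ contains $Ba$ for every finitely supported $a$. By Lemma \ref{lem:neumann} it is dense in $\ell_{N'}$, so its dual is $\ell_N$.
\end{proof}

\appendix
\section{Harmonic potentials generate the topology of $\LL$}

The following lemma is an analogue of the injectivity of the Abel--Jacobi map on a graph without bridges \cite{BN}.

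\begin{lem}\label{lem:closed}
If $\int_\g dz_\s=0$ for all $\s$, then the path $\g$ is closed.
\end{lem}
\begin{proof}
Let $\g$ go from $y$ to $y'$. By (F1) and the Riesz theorem, there is $G\in\cf$ with $\ce(G,u)=u(y')-u(y)$ for all $u\in\cf$. Then $\int_\g\w=\la dG,\w\ra$ on every $X_n$, since this holds for exact forms and for the $dz_\s$.

Let $C_\s$ be a cell of level $n$ containing neither $y$ nor $y'$, and let $e$ be one of its sides. The form $3r^{-n}j_e$ has local potentials with integer corner values, and they can be taken to be zero on the other cells. Modulo $1$ they define a continuous map $K\to\br/\bz$ vanishing at $y$ and $y'$. Therefore
\[
m(e):=3r^{-n}dG(e)=\int_\g3r^{-n}j_e\in\bz .
\]
Moreover, $G$ is harmonic on $C_\s$. Let $e'$ be the side parallel to $e$ in the subcell opposite to $e$. By (F2), $dG(e')=dG(e)/5$, that is, $m(e)=3m(e')$. Iterating, $m(e)$ is divisible by every power of $3$, and so it is zero. Hence $G$ is constant on $C_\s$.

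Such cells cover $K\setminus\{y,y'\}$, and $\mu(G,G)$ has no atoms, so $\ce[G]=0$. Thus $u(y)=u(y')$ for all $u\in\cf$, and $y=y'$.
\end{proof}

\begin{prop}\label{prop:top}
The functions $z_\s$ separate the points of $\LL$ and generate its topology.
\end{prop}
\begin{proof}
Suppose that $z_\s(x)=z_\s(x')$ for all $\s$, and join $x$ to $x'$ by a path. Its projection is closed by Lemma \ref{lem:closed}, so $x'=gx$ with $Bg=0$. Hence $x'=x$.

The $z_\s$ are continuous and countably many. So it remains to show that $x_m\to x$ whenever $z_\s(x_m)\to z_\s(x)$ for all $\s$. By Theorem \ref{thm:dual}, each coordinate $t_\s$ is the sum of a function $u\circ p$, $u\in C(K)$, and a finite linear combination of the $z_\tau$. Every subsequence of $(x_m)$ has a further subsequence along which $p(x_m)$ converges. Along it all the $t_\s(x_m)$ converge, so $x_m$ tends to some $x'\in\LL$. Then $z_\s(x')=z_\s(x)$ for all $\s$, and $x'=x$.
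\end{proof}

\begin{thebibliography}{99}

\bibitem{ACSY} S.~Aaron, Z.~Conn, R.~S.~Strichartz, H.~Yu, \emph{Hodge--de Rham theory on fractal graphs and fractals}, Commun. Pure Appl. Anal. \textbf{13} (2014), 903--928; arXiv:1206.1310.

\bibitem{BN} M.~Baker, S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem{BP} V.~Berestovskii, C.~Plaut, \emph{Uniform universal covers of uniform spaces}, Topology Appl. \textbf{154} (2007), 1748--1777.

\bibitem{CGIS} F.~Cipriani, D.~Guido, T.~Isola, J.-L.~Sauvageot, \emph{Integrals and potentials of differential 1-forms on the Sierpinski gasket}, Adv. Math. \textbf{239} (2013), 128--163; arXiv:1105.1995.

\bibitem{CS} F.~Cipriani, J.-L.~Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. \textbf{201} (2003), 78--120.

\bibitem{DS} P.~G.~Doyle, J.~L.~Snell, \emph{Random Walks and Electric Networks}, Mathematical Association of America, 1984.

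\bibitem{EK} K.~Eda, K.~Kawamura, \emph{The surjectivity of the canonical homomorphism from singular homology to \v Cech homology}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1487--1495.

\bibitem{HT} M.~Hinz, A.~Teplyaev, \emph{Local Dirichlet forms, Hodge theory, and the Navier--Stokes equations on topologically one-dimensional fractals}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1347--1380; arXiv:1206.6644.

\bibitem{HKMRS} J.~Hyde, D.~Kelleher, J.~Moeller, L.~G.~Rogers, L.~Seda, \emph{Magnetic Laplacians of locally exact forms on the Sierpinski gasket}, Commun. Pure Appl. Anal. \textbf{16} (2017), 2299--2319; arXiv:1604.01340.

\bibitem{IRT} M.~Ionescu, L.~G.~Rogers, A.~Teplyaev, \emph{Derivations and Dirichlet forms on fractals}, J. Funct. Anal. \textbf{263} (2012), 2141--2169; arXiv:1106.1450.

\bibitem{Ki} J.~Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.

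\bibitem{St} R.~S.~Strichartz, \emph{Differential Equations on Fractals: A Tutorial}, Princeton University Press, 2006.

\end{thebibliography}

\end{document}
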